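\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nQ}{\mathbb{Q}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\nA}{\mathbb{A}}
\newcommand{\nG}{\mathbb{G}_{\mathrm m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dlog}{dlog}

\newcounter{IntroThm}
\newtheorem{introthm}[IntroThm]{Theorem}
\newtheorem{introcor}[IntroThm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
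\numberwithin{equation}{section}

\begin{document}
\title[Terminal Singularities and Regularity]{Terminal Singularities and the Failure of the Bertram--Ein--Lazarsfeld Regularity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonsingular subvariety of $\nP^n$ of codimension $e$ which is cut
out in degree $d$ has regularity at most $e(d-1)+1$, and so does a
local complete intersection with log canonical singularities. We show
that neither of the last two hypotheses can be dropped. In the first
part of the paper, we construct varieties with Gorenstein terminal
singularities and codimension at most $n^{\varepsilon}$ whose
regularity is at least $(\frac12-\varepsilon)nd$. For such varieties
the coefficient $e$ therefore cannot be replaced by any polynomial in
$e$. In the second part, we construct normal local complete
intersection fourfolds whose regularity grows faster than any
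prescribed power of $d$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent The ground field $\kk$ is algebraically closed of
characteristic zero, and varieties are reduced and irreducible. The
Castelnuovo--Mumford regularity $\reg\sI_V$ of a subscheme
$V\subset\nP^n$ is the smallest integer $k$ with
$H^i(\nP^n,\sI_V(k-i))=0$ for every $i>0$. A basic problem is to
bound it by the degrees of the equations of $V$. Suppose that $V$ has
codimension $e$ and is the scheme-theoretic intersection of
hypersurfaces of degrees $d_1\geq\cdots\geq d_t$. When $V$ is
nonsingular, Bertram, Ein and Lazarsfeld \cite{BEL} proved that
$H^i(\nP^n,\sI_V(k))=0$ for $i>0$ and $k\geq d_1+\cdots+d_e-n$, whence
\begin{equation}\label{BEL}
\reg \sI_V\leq d_1+\cdots+d_e-e+1.
\end{equation}
Nothing of the kind holds for arbitrary ideals \cite{BS}, or even for
prime ideals, as the non-normal varieties of McCullough and Peeva
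\cite{MP} show. One would thus like to know which singularities can
be allowed.

Chardin and Ulrich \cite{CU} obtained \eqref{BEL} for varieties which
are local complete intersections outside a finite set and have
rational singularities outside a curve. De Fernex and Ein \cite{dFE}
obtained it when the pair $(\nP^n,eV)$ is log canonical, and Niu
\cite{Niu2} allowed this condition to fail at finitely many points.
For local complete intersections with log canonical singularities,
Niu \cite{Niu1} extended the vanishing theorem and the bound to all
powers of $\sI_V$.

Each of these results combines two assumptions. One says that the
singularities of $V$ are mild in the sense of birational geometry.
The other says that $V$ is a local complete intersection, or close to
being one. Indeed, for a normal $\nQ$-Gorenstein variety, the
condition of de Fernex and Ein means that $V$ stays log canonical
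after its lci-defect subscheme is added as a boundary. It is natural
to expect that the second assumption comes only from the use of
liaison or inversion of adjunction, and that \eqref{BEL} holds for
all varieties with rational, or log canonical, singularities.

In the first part of this paper, we show that this expectation is
far from the truth, already for Gorenstein terminal singularities.

\begin{introthm}\label{thmA}
For every $\varepsilon>0$ there are arbitrarily large integers $n$
with the following property. For all sufficiently large $d$, there is
a variety $V\subset\nP^n$ with Gorenstein terminal singularities, of
codimension $e\leq n^{\varepsilon}$, whose homogeneous ideal is
generated in degrees at most $d$, such that
$$\reg\sI_V\geq\Big(\frac12-\varepsilon\Big)nd.$$
\end{introthm}

For comparison, $n+1$ forms of degree $d$ without common zeros
generate an ideal of regularity $(n+1)(d-1)+1$. Our varieties reach
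about half of this value, although their codimension is tiny
compared with $n$. Terminal singularities are rational and log
canonical, so we get the following consequence.

\begin{introcor}\label{corB}
There is no polynomial $\Phi$ such that $\reg\sI_V\leq\Phi(e)\,d$ for
all projective varieties $V$ of codimension $e$, cut out in degree
$d$, which have Gorenstein terminal singularities. In particular,
\eqref{BEL} fails for varieties with rational singularities and for
varieties with log canonical singularities.
\end{introcor}

The idea of the proof is as follows. We start from a normal ring with
a minimal generator $w$ which factors, in a larger ring, in $N$
different ways $w=\alpha_I\beta_I$. We delete $w$, as one does when
projecting a Veronese or Segre variety from a point. We then adjoin
$N$ variables $x_I$ with the single relation $\sum x_I\beta_I=0$.
Now $w$ can be recovered wherever some $x_I$ is nonzero. The result
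is a cone which is non-normal only at its vertex and whose equations
have degree at most two in the $x_I$. If we replace the $x_I$ by
general forms of degree $q$, the equations acquire degree about $2q$,
while the missing element produces cohomology up to degree about
$Nq$. The difficulty is to make $N$ much larger than the number of
generators of the ring, while keeping the singularities terminal. We
achieve this with a Segre product.

In the second part, we keep the local complete intersection
hypothesis and drop the other one. Then even linearity in $d$ is
lost.

\begin{introthm}\label{thmC}
Let $j\geq1$ and $n=468j+38$. For every $q\geq3$ there is a normal
local complete intersection variety $V\subset\nP^n$ of dimension
four, nonsingular outside a plane and cut out scheme-theoretically in
degree $d=12jq$, such that
$$\reg\sI_V>q^j=\Big(\frac{d}{12j}\Big)^j.$$
\end{introthm}

So the theorem of Chardin and Ulrich, which allows a curve of
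non-rational singularities, breaks down as soon as one allows a
surface. Fall \cite{Fall} has given upper bounds for the regularity
in terms of the $d_i$ and the dimension of the singular locus.
Theorem \ref{thmC} shows that, when this dimension is two, the
exponent of $d$ in any such bound must grow at least linearly with
$n$.

\section{Terminal singularities of a torus quotient}
\noindent In this section, we construct the affine variety on which
Theorem \ref{thmA} is based, and we determine its singularities. We
first fix some terminology, for which we refer to \cite{KM}.

\begin{definition} Let $X$ be a normal variety such that $K_X$ is
Cartier. Let $E$ be a prime divisor on a nonsingular variety $X'$
with a birational morphism $f:X'\to X$. The {\em center} of $E$ is
the closure of $f(E)$, and the {\em discrepancy} $a(E,X)$ is the
coefficient of $E$ in $K_{X'/X}$. We say that $X$ is {\em Gorenstein
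terminal} if $a(E,X)\geq1$ whenever the center of $E$ has codimension
at least two.
\end{definition}

Such a variety has rational singularities \cite[Theorem 5.22]{KM}.
It is therefore Cohen--Macaulay, hence Gorenstein. We use two
standard facts, which follow by pulling back or restricting a log
resolution. If $X_1\to X$ is smooth and surjective, then $X_1$ is
Gorenstein terminal if and only if $X$ is. If $X$ is Gorenstein
terminal, then so is each connected component of a general fiber of
any morphism from $X$.

Discrepancies will be estimated by means of logarithmic forms.

\begin{lemma}\label{dlog} Let $X$ be a normal variety of dimension
$k$, and let $G,f_1,\dots,f_k$ be nonzero rational functions on $X$.
Suppose that the form
$$\eta=G\,\dlog f_1\wedge\cdots\wedge\dlog f_k$$
has neither zeros nor poles in codimension one. Then $K_X\sim0$, and
$a(E,X)\geq\ord_EG-1$ for every prime divisor $E$ over $X$.
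\end{lemma}
\begin{proof} The divisor of $\eta$ on $X$ is zero, so
$a(E,X)=\ord_E\eta$. Let $z$ be a local equation of $E$. At the
generic point of $E$, each $\dlog f_i$ is the sum of an integer
multiple of $dz/z$ and a regular form. So the wedge product of the
$\dlog f_i$ has at most a simple pole along $E$.
\end{proof}

We now give the construction. Fix integers $h\geq1$ and $r\geq1$, and
set
$$m=2h+1,\qquad \mu=3m(m-2)+3,\qquad N=\binom{m}{h}^{r}.$$
Consider the following {\em block} of weighted variables:
$$\begin{array}{c|c|c}
\text{variable}&\text{range}&\text{weight}\\ \hline
u_i&1\leq i\leq m&1\\
b_l&1\leq l\leq\mu&m\\
c_{il}&1\leq i\leq m,\ 1\leq l\leq 3m&2-m\\
c_0&&h-m
\end{array}$$
Note that $\mu\geq3m$ and that the sum of all the weights is $3m+h$.
Let $C$ be the quotient of the polynomial ring in these variables by
the $m$ quadrics
$$Q_i=u_i^2-\sum_{l=1}^{3m}b_lc_{il},$$
each of which has weight $2$. The variables $c_0$ and $b_l$ with
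$l>3m$ do not occur in the $Q_i$. They serve only to adjust the
canonical class.

Take $r$ copies of the block, distinguished by superscripts
$(1),\dots,(r)$, and one more variable $\tau$. The ring
$$D=C^{\otimes r}[\tau]$$
is graded by weights in $\nZ^r$, where the $\nu$-th block contributes
to the $\nu$-th coordinate and $\tau$ has weight $(-m,\dots,-m)$.

Let $I=(I_1,\dots,I_r)$ run over the $N$ tuples of $h$-element
subsets of $\{1,\dots,m\}$. For each $I$, introduce a variable $x_I$
of weight zero, and put
$$\beta_I=\prod_{\nu=1}^r\prod_{i\in I_\nu}u_i^{(\nu)},\qquad
F=\sum_Ix_I\beta_I,\qquad A=D[x]/(F).$$
The polynomial $F$ has weight $\bh=(h,\dots,h)$. A subscript on a
ring will denote the part of that weight. We set
$$Y=\Spec A,\qquad Z=\Spec A_0,$$
and denote by $\pi:Y\to Z$ the quotient map by the torus $\nG^r$. It
is surjective, because $A_0$ is a direct summand of $A$.

We begin with the equation $F$ by itself. By a theorem of Bath,
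Musta\c{t}\u{a} and Walther \cite{BMW}, every irreducible square-free
polynomial defines a hypersurface with rational singularities. We
need slightly more in our special case.

\begin{lemma}\label{hyp} The hypersurface $H\subset\nA^{mr+N}$
defined by $F$, in the space with coordinates $u$ and $x$, is a
Gorenstein terminal variety.
\end{lemma}
\begin{proof} Since $\partial F/\partial x_I=\beta_I$, the singular
locus of $H$ lies in the set $\Sigma$ where all the $\beta_I$ vanish.
This is the set where at least $h+2$ of the variables $u_i$ of some
block vanish. It has codimension at least two in $H$, so $H$ is
normal. Being a cone, $H$ is connected, and hence it is a variety.

Fix an index $J$. By adjunction, $\omega_H$ is generated by the wedge
product of the differentials of all variables other than $x_J$,
divided by $\beta_J$. So Lemma \ref{dlog} applies, with $G$ the
product of all variables other than $x_J$ which do not divide
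$\beta_J$. If the center of $E$ lies in $\Sigma$, then $h+2$
variables of one block vanish on it, and at most $h$ of them divide
$\beta_J$. Thus $\ord_EG\geq2$ and $a(E,H)\geq1$. As $H$ is
nonsingular outside $\Sigma$, the lemma follows.
\end{proof}

Let $U\subset Y$ be the open set of points at which, in every block,
some $b_l$ with $l\leq3m$ and some $c_{il'}$ are nonzero.

\begin{lemma}\label{open} With this notation, the following hold.
\begin{enumerate}
\item $Y$ is a normal complete intersection variety, $Y\setminus U$
has codimension at least two in $Y$, and $U$ is Gorenstein terminal.
\item $Z$ is a normal variety, and $U=\pi^{-1}(Z^\circ)$ for an open
set $Z^\circ\subset Z$ whose complement has codimension at least two.
\item $Z^\circ$ is covered by principal open sets $Z_g$, $g\in A_0$,
such that
$$A_g=(A_0)_g[\xi_1^{\pm1},\dots,\xi_r^{\pm1}],$$
where the weight of $\xi_\nu$ is the $\nu$-th unit vector. In
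particular, $Z^\circ$ is Gorenstein terminal.
\end{enumerate}
\end{lemma}
\begin{proof} Let $W=\Spec C$. If $l\leq3m$, then on the set
$b_l\neq0$ the equations $Q_i$ can be solved for
$c_{1l},\dots,c_{ml}$, and the other variables are coordinates. If
$b_1=\cdots=b_{3m}=0$, or if all the $c_{il}$ vanish, then the
equations force $u=0$. These two loci have codimension at least $4m$
in the ambient space. So $W$ is a complete intersection, both loci
have codimension at least $3m$ in $W$, and $W$ is normal. Being a
cone, it is a variety.

Now $Y$ is a hypersurface in $W^r\times\nA^{N+1}$. It is therefore a
complete intersection, and $Y\setminus U$ has codimension at least
$3m-1$ in it. Solving the equations $Q_i^{(\nu)}$ as above, we see
that $U$ is covered by open subsets of products of $H$ with an affine
space. So $U$ is Gorenstein terminal by Lemma \ref{hyp}, and $Y$ is
normal by Serre's criterion. It is connected since it is a cone.
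This proves (1), and it follows that $A_0$ is a normal domain.

The set $U$ is the union of the principal open sets defined by the
monomials
\begin{equation}\label{g}
g=\prod_{\nu=1}^r\big(b^{(\nu)}_{l_\nu}\big)^{m-2}
\big(c^{(\nu)}_{i_\nu l'_\nu}\big)^{m},\qquad l_\nu\leq 3m,
\end{equation}
which have weight zero. Let $Z^\circ$ be the union of the sets $Z_g$.
Since $m$ is odd, the weights $m$ and $2-m$ are coprime, so $A_g$
contains units $\xi_\nu$ of the required weights. This gives (3).

Finally, suppose that $Z\setminus Z^\circ$ contains a prime divisor.
Near a general point, this divisor is defined by one equation. As
$\pi$ is surjective, its preimage then contains a divisor of $Y$,
which lies in $Y\setminus U$. This contradicts (1).
\end{proof}

\begin{theorem}\label{terminal} The variety $Z=\Spec A_0$ is
Gorenstein terminal.
\end{theorem}
\begin{proof} We first write down a canonical form on $Z$. Fix an
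index $J$, and call a variable {\em free} if it is neither $x_J$ nor
one of the $c^{(\nu)}_{ii}$. The equations $F$ and $Q^{(\nu)}_i$ can
be solved for $x_J$ and the $c^{(\nu)}_{ii}$ as rational functions
of the free variables. The corresponding Jacobian determinant is, up
to sign,
$$\Delta=\beta_J\prod_{\nu=1}^r\prod_{i=1}^mb_i^{(\nu)}.$$
By adjunction, $\omega_Y$ is thus generated by $G\,\Omega$, where
$\Omega$ is the wedge product of the logarithmic differentials of the
free variables, and $G$ is the product of the free variables which do
not divide $\Delta$. Each coordinate of the weight of $G$ equals
$$(3m+h)-m-2m-h=0.$$
Here the four terms come from the whole block, from $\tau$, from
omitting the $m$ products $b_ic_{ii}$, and from omitting $\beta_J$.
Hence $G\in A_0$.

The group of Laurent monomials in the free variables has a basis
consisting of $u_1^{(1)},\dots,u_1^{(r)}$ and of monomials
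$f_1,\dots,f_k$ of weight zero. By Lemma \ref{open}(3), we have
$k=\dim Y-r=\dim Z$, and the $f_i$ and the quotients
$u_1^{(\nu)}/\xi_\nu$ are rational functions on $Z$. So
$\Omega_0=\dlog f_1\wedge\cdots\wedge\dlog f_k$ is a form of top
degree on $Z$, and on $\pi^{-1}(Z_g)=Z_g\times\nG^r$ we have
$$G\,\Omega=\pm\,G\,\Omega_0\wedge\dlog\xi_1\wedge\cdots\wedge\dlog\xi_r.$$
It follows that $G\,\Omega_0$ has neither zeros nor poles in
codimension one on $Z^\circ$, and hence on $Z$. By Lemma \ref{dlog},
$K_Z\sim0$ and $a(E,Z)\geq\ord_EG-1$ for all $E$.

We already know that $Z^\circ$ is terminal. So it remains to prove
that $\ord_EG\geq2$ when the center $\Gamma$ of $E$ misses
$Z^\circ$. All the monomials \eqref{g} vanish on the irreducible set
$\Gamma$. There is therefore a block in which all the functions
$b_l^{m-2}c_{il'}^m$ with $l\leq3m$ vanish on $\Gamma$, and we work
in this block. At each point of $\pi^{-1}(\Gamma)$, either
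$b_1,\dots,b_{3m}$ all vanish, or the $c_{il'}$ all vanish.
Consequently, any product of $m-2$ of the variables
$b_1,\dots,b_{3m}$ and $m$ of the variables $c_{il'}$ is an element
of $A_0$ which vanishes on $\Gamma$.

The monomial $G$ contains $2m$ variables of the first kind and
$m(3m-1)$ variables of the second kind. So $G=g_1g_2G'$, where $g_1$
and $g_2$ are two such products and $G'\in A_0$. This gives
$\ord_EG\geq2$.
\end{proof}

\section{Varieties with terminal singularities and large regularity}
\noindent In this section, we prove Theorem \ref{thmA}. We keep the
notation of the previous section. The first step is to project $Z$,
isomorphically away from its vertex, into an affine space in which it
has small codimension.

Setting all the variables $b_l$, $c_{il}$ and $c_0$ equal to zero
gives a graded surjection
$$\theta:D\longrightarrow\overline D
=\kk[u,\tau]\big/\big((u_i^{(\nu)})^2\ :\ 1\leq i\leq m,\ 1\leq\nu\leq r\big).$$
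Consider the monomials
$$w=\tau\prod_{\nu=1}^r\prod_{i=1}^mu_i^{(\nu)}\in D_0,\qquad
\alpha_I=w/\beta_I\in D_{-\bh}.$$
A nonzero monomial of $\overline D$ contains at most $m$ variables
from each block. Hence $\overline D_0$ has basis $1,w$, and
$\overline D_{-\bh}$ has basis $\{\alpha_I\}$. Moreover,
\begin{equation}\label{pairing}
\theta(\beta_I\alpha_I)=w,\qquad
\theta(\beta_I\alpha_J)=0\quad\text{for }I\neq J.
\end{equation}
This is the usual duality in an Artinian complete intersection. Let
$\lambda:D_0\to\kk$ be the linear form which takes the coefficient of
$w$ in $\theta(\,\cdot\,)$, and put
$$B=\ker\lambda=\kk\oplus(D_0\cap\ker\theta).$$
Then $B$ is a subalgebra of $D_0$, and $D_0=B\oplus\kk w$.

The algebra $C_0$ is generated by finitely many nonconstant
monomials. We denote their number by $\gamma$. It depends on $h$ but
not on $r$.

\begin{lemma}\label{count} The algebra $B$ is generated by $M$
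nonconstant monomials, where
$$M\leq 2r\gamma+2(\mu+1)^r.$$
\end{lemma}
\begin{proof} The ring $C$ is spanned by the monomials which are
square-free in the $u_i$. If such a monomial is not divisible by any
$b_l$, then its weight is at most $m$, with equality only for
$u_1\cdots u_m$. By induction on $j\geq0$, such a monomial of weight
$jm$ is the product of a monomial of weight zero and $j$ elements of
the set
$$\Lambda=\{b_1,\dots,b_\mu,\ u_1\cdots u_m\}.$$
Now $D_0=\bigoplus_{j\geq0}\tau^j\,(C_{jm})^{\otimes r}$. So $D_0$ is
generated by the $r\gamma$ generators of the $r$ copies of $C_0$,
together with the $(\mu+1)^r$ products of $\tau$ with one element of
$\Lambda$ from each block.

One of these generators is $w$. Call the others $g_1,\dots,g_s$. They
lie in $\ker\theta$, since a nonconstant monomial in $C_0$ involves a
variable of negative weight. Thus the $2s+2$ monomials
$$g_i,\qquad wg_i,\qquad w^2,\qquad w^3$$
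belong to $B$. The algebra they generate contains every product of
$w,g_1,\dots,g_s$ other than $w$ itself. It therefore has codimension
at most one in $D_0$, and so it equals $B$.
\end{proof}

The point of this lemma is that $\mu+1\leq3m^2$, while $\binom mh$
grows exponentially with $m$. So $M$ is far smaller than $N$ when
first $m$ and then $r$ are taken large.

Let $R$ be the image of $B[x]$ in $A_0$. The generators from Lemma
\ref{count} give a presentation
$$R=S/P,\qquad S=\kk[y_1,\dots,y_M][x],$$
where $P$ is a prime ideal. Besides the weights, $A$ carries a
bigrading, in which the $x_I$ have bidegree $(0,1)$ and all the other
variables have bidegree $(1,0)$. We give each $y_i$ the bidegree
$(a_i,0)$ of its image, so that $a_i\geq1$ and $P$ is bihomogeneous.

\begin{theorem}\label{cone} With the notation above, the following
hold.
\begin{enumerate}
\item $A_0/R$ is one-dimensional and is spanned by the class of $w$.
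\item $P$ is generated by bihomogeneous polynomials of degree at most
two in $x$.
\item $\dim R\geq N$, and so $P$ has height at most $M$.
\end{enumerate}
\end{theorem}
\begin{proof} We have $A_0=D_0[x]\big/F\cdot D_{-\bh}[x]$. Extend
$\lambda$ to a $\kk[x]$-linear surjection $D_0[x]\to\kk[x]$, whose
kernel is $B[x]$. Put $D'=D_{-\bh}\cap\ker\theta$. Every element of
$D_{-\bh}[x]$ can be written uniquely as
$$\alpha=\alpha'+\sum_If_I\alpha_I,\qquad \alpha'\in D'[x],\quad f_I\in\kk[x],$$
and \eqref{pairing} gives
\begin{equation}\label{lambda}
\lambda(F\alpha)=\sum_Ix_If_I.
\end{equation}
So $\lambda$ induces an isomorphism from
$A_0/R=D_0[x]/(B[x]+F\cdot D_{-\bh}[x])$ onto $\kk[x]/(x)=\kk$. This
proves (1).

The kernel of $B[x]\to R$ consists of the elements $F\alpha$ for
which \eqref{lambda} vanishes. The relations among the variables
$x_I$ are generated by the Koszul relations. So this kernel is
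generated, as a $\kk[x]$-module, by
$$F\alpha'\quad(\alpha'\in D')\qquad\text{and}\qquad
F\cdot(x_I\alpha_J-x_J\alpha_I).$$
These elements have degrees one and two in $x$. The kernel of
$S\to B[x]$ is generated by polynomials in the $y_i$ alone. This
proves (2).

Finally, setting all variables other than the $x_I$ equal to zero
maps $R$ onto $\kk[x]$, which gives (3).
\end{proof}

To pass from this cone to a projective variety, we use the standard
device of substituting general forms for the variables.

\begin{lemma}\label{subst} Let $S=\kk[z_0,\dots,z_n]$ be graded with
$\deg z_i=q_i\geq1$, and let $\fm=(z_0,\dots,z_n)$. Let $P\subset S$
be a homogeneous prime ideal of height $e$ with $\dim S/P\geq3$.
Assume that $\Spec S/P$ is Gorenstein terminal away from the origin,
and that $H^1_\fm(S/P)\cong\kk(-\delta)$ for some $\delta>0$. Map $S$
to the homogeneous coordinate ring $T$ of $\nP^n$ by sending $z_i$ to
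a general form $f_i$ of degree $q_i$. Then $PT$ is the homogeneous
ideal of a Gorenstein terminal variety $V\subset\nP^n$ of codimension
$e$, and
$$H^1(\nP^n,\sI_V(k))\neq0\qquad\text{for }\
\delta\leq k\leq\delta+\sum_{i=0}^n(q_i-1).$$
\end{lemma}
\begin{proof} The $f_i$ form a regular sequence. So $T$ is a finite
free $S$-module, and the radical of $\fm T$ is the irrelevant ideal
$\fn$. Hence $PT$ has height $e$, and flat base change gives
$$H^i_\fn(T/PT)\cong H^i_\fm(S/P)\otimes_ST.$$
For $i=0$, this shows that $PT$ is the saturated ideal of the
subscheme $V$ which it defines. For $i=1$, it gives
$$\bigoplus_kH^1(\nP^n,\sI_V(k))\cong\big(T/(f_0,\dots,f_n)\big)(-\delta).$$
The right-hand side is nonzero exactly in the stated range of
degrees. In particular $H^1(\nP^n,\sI_V)=0$, so $V$ is connected.

Let $\Xi$ be the affine space of all tuples $f=(f_0,\dots,f_n)$ of
forms of the given degrees. The evaluation map
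$$(\nA^{n+1}\setminus0)\times\Xi\longrightarrow\nA^{n+1},\qquad (v,f)\mapsto f(v),$$
is smooth, because it is linear and surjective for each fixed $v$. So
the preimage of $(\Spec S/P)\setminus0$ is Gorenstein terminal. Its
fiber over a general $f\in\Xi$ is the punctured affine cone over $V$.
Thus $V$ is normal with Gorenstein terminal singularities. Being
connected, it is a variety.
\end{proof}

We can now prove a precise form of the main result.

\begin{theorem}\label{main} Fix $h,r\geq1$, let $N$ and $M$ be as
above, and put $n=M+N-1$. There is a constant $\kappa$ such that for
every $q\geq1$ there is a Gorenstein terminal variety $V\subset\nP^n$
of codimension at most $M$, whose homogeneous ideal is generated in
degrees at most $2q+\kappa$, and which satisfies
$$H^1\big(\nP^n,\sI_V(N(q-1)+mr+1)\big)\neq0.$$
In particular, $\reg\sI_V>N(q-1)$.
\end{theorem}
\begin{proof} By Theorem \ref{cone}(2), the ideal $P$ is generated by
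finitely many polynomials of bidegrees $(i,j)$ with $j\leq2$. Let
$\kappa$ be the largest $i$ which occurs. Given $q$, we assign the
degree $i+qj$ to the bidegree $(i,j)$. Then $\deg y_i=a_i$,
$\deg x_I=q$ and $\deg w=mr+1$, and $P$ is generated in degrees at
most $2q+\kappa$.

Theorem \ref{cone}(1) gives an exact sequence of graded $S$-modules
$$0\longrightarrow R\longrightarrow A_0\longrightarrow\kk(-mr-1)\longrightarrow0.$$
So $Z\to\Spec R$ is finite and is an isomorphism away from the
origin. By Theorem \ref{terminal}, $\Spec R$ is Gorenstein terminal
away from the origin. The ring $A_0$ is normal of dimension at least
$N\geq3$, so $H^0_\fm(A_0)=H^1_\fm(A_0)=0$. Therefore
$H^1_\fm(R)\cong\kk(-mr-1)$. We now apply Lemma \ref{subst}, noting
that $N$ of the variables have degree $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{corB}]
We may assume that $\varepsilon<\frac12$. We have
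$\binom mh\geq2^m/(m+1)$ and $\mu+1\leq3m^2$, so we can fix $h$ with
$\mu+1<\binom mh^{\varepsilon}$. By Lemma \ref{count},
$M/N^{\varepsilon}$ tends to zero as $r\to\infty$. Thus for all large
$r$, the number $n=M+N-1$ satisfies
$$M\leq n^{\varepsilon}\qquad\text{and}\qquad N\geq(1-\varepsilon)n.$$
Fix such an $r$. For large $d$, apply Theorem \ref{main} with
$q=\lfloor(d-\kappa)/2\rfloor$. The ideal of $V$ is generated in
degrees at most $d$, and
$$\reg\sI_V>N(q-1)\geq(1-\varepsilon)\,n\,\frac{d-\kappa-3}{2}
\geq\Big(\frac12-\varepsilon\Big)nd$$
once $d$ is large enough. This proves Theorem \ref{thmA}.

Given a polynomial $\Phi$, choose $\varepsilon<\frac14$ with
$\varepsilon\deg\Phi<1$. If $n$ is large, then $\Phi(e)<n/4$ for all
$1\leq e\leq n^{\varepsilon}$, and the corollary follows.
\end{proof}

\begin{remark} Let $V$ be one of the varieties just constructed, with
$\varepsilon$ small and with $n$ and $d$ large.

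(1) The proofs of \eqref{BEL} in \cite{CU} and \cite{Niu2} rest on
Kodaira vanishing for a general link of $V$. Here it fails for every
link $V'$ by a complete intersection $W$ of $e$ forms of degree $d$.
Indeed, the exact sequence
$$0\longrightarrow\sI_W\longrightarrow\sI_V\longrightarrow\omega_{V'}(n+1-ed)\longrightarrow0$$
embeds $H^1(\sI_V(k))$ into $H^1(\omega_{V'}(k+n+1-ed))$, and the
first group is nonzero for some $k>ed$.

(2) Niu \cite{Niu1} proved that $sp\leq\reg\sI^p\leq sp+c$ for all
$p\geq1$, where $s$ is the $s$-invariant of the ideal sheaf $\sI$
and $c$ depends on $\sI$. For $\sI=\sI_V$ we have $s\leq d$, and yet
$c\geq(\frac12-\varepsilon)nd-d$.
\end{remark}

The codimension in our examples grows slowly, but it does grow. Our
method does not decide the following question, and we do not know
whether the constant $\frac12$ in Theorem \ref{thmA} is optimal.

\begin{question} Is there a function $c(e)$ such that
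$\reg\sI_V\leq c(e)\,d$ for every projective variety $V$ of
codimension $e$ with rational singularities which is cut out in
degree $d$?
\end{question}

By Corollary \ref{corB}, such a function cannot be bounded by a
polynomial.

\section{An example of local complete intersections}
\noindent In this last section, we prove Theorem \ref{thmC}. It is
independent of the previous sections, and we start with fresh
notation. We first construct a fourfold in $\nP^2\times\nP^{12}$, and
then we choose an embedding in which its equations have low degree.

\begin{example}\label{lci} Let $x_0,x_1,x_2$ be the coordinates of
$\nP^2$, and let $t$ and $y_{il}$, for $0\leq i\leq2$ and
$1\leq l\leq4$, be those of $\nP^{12}$. Let
$X\subset\nP^2\times\nP^{12}$ be defined by the equations
$x_iy_{i'l}=x_{i'}y_{il}$. The first projection $\rho:X\to\nP^2$ is a
$\nP^4$-bundle. For $k\in\nZ$ and $k'\geq0$, the sheaf $\sO_X(k,k')$
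has no higher direct images, and
\begin{equation}\label{push}
\rho_*\sO_X(k,k')=\sO_{\nP^2}(k)\otimes
\Sym^{k'}\big(\sO_{\nP^2}\oplus\sO_{\nP^2}(1)^{\oplus4}\big).
\end{equation}
There are sections $u_1,\dots,u_4$ of $\sO_X(-1,1)$ with
$y_{il}=x_iu_l$. Their common zero locus is a section $\Pi\cong\nP^2$
of $\rho$.

Fix $a\geq2$. Let $\varphi_0,\varphi_1,\varphi_2$ be general forms of
degree $a$ in $u_1,\dots,u_4$, and let $\psi_0,\psi_1,\psi_2$ be
general forms of degree $a+1$ in $x_0,x_1,x_2$. Let $V\subset X$ be
defined by the $2\times2$ minors of
$$\begin{pmatrix}\varphi_0&\varphi_1&\varphi_2\\ \psi_0&\psi_1&\psi_2\end{pmatrix}.$$
Then we have the following.
\begin{enumerate}
\item[(i)] $V$ is a normal local complete intersection variety of
dimension four, nonsingular outside $\Pi$.
\item[(ii)] $V$ is cut out in $\nP^2\times\nP^{12}$ by forms of
bidegree $(1,a)$.
\item[(iii)] For $1\leq k\leq a-1$, the restriction map
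$H^0(\sO_X(k,ka))\to H^0(\sO_V(k,ka))$ is not surjective.
\end{enumerate}
\end{example}
\begin{proof} (i) The $\psi_i$ have no common zero, so $V$ is locally
defined by two equations in the nonsingular sixfold $X$. The
$\varphi_i$ define $a^3$ reduced points in $\nP^3$. The blowing-up
$\Gamma$ of these points is the subvariety of $\nP^2\times\nP^3$
defined by $z_i\varphi_{i'}=z_{i'}\varphi_i$, where the $z_i$ are
coordinates on $\nP^2$. Let $V'\subset\nP^2\times\nP^3$ be the
pull-back of $\Gamma\to\nP^2$ under $\psi:\nP^2\to\nP^2$. By
Kleiman's transversality theorem, $V'$ is nonsingular of dimension
three.

The scheme $V\setminus\Pi$ is the preimage of $V'$ under the
$\nA^1$-bundle $X\setminus\Pi\to\nP^2\times\nP^3$ given by $(x,u)$.
So it is nonsingular of dimension four. Since $\dim\Pi=2$, the scheme
$V$ is a local complete intersection of dimension four which is
nonsingular in codimension one, hence normal. Every fiber of
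$V\to\nP^2$ is a cone with vertex on $\Pi$. So $V$ is connected, and
it is a variety.

(ii) Each minor has degree $a$ in $u$ and degree $a+1$ in $x$. Using
$y_{il}=x_iu_l$, we can write it as the restriction of a form of
bidegree $(1,a)$. The variety $X$ is cut out in bidegree $(1,1)$, and
therefore also in bidegree $(1,a)$.

(iii) Since $V$ has codimension two in $X$, the Hilbert--Burch
complex
$$0\to\sO_X(a-1,-2a)\oplus\sO_X(-a-2,-a)\to\sO_X(-1,-a)^{\oplus3}\to\sI_{V/X}\to0$$
is exact. Twist it by $\sO_X(k,ka)$ with $k\geq1$. By \eqref{push},
the middle term has no higher cohomology. Hence
$H^1(\sI_{V/X}(k,ka))$ contains $H^2(\sO_X(k-a-2,(k-1)a))$. By
\eqref{push} again, this group contains
$H^2(\nP^2,\sO_{\nP^2}(k-a-2))$, which is nonzero for $k\leq a-1$.
Since $H^1(\sO_X(k,ka))=0$, the assertion follows.
\end{proof}

The embedding uses repeated $q$-th powers to encode a large exponent
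by equations of small degree. This device is familiar from the
extremal examples for the effective Nullstellensatz, see \cite{Kol}.

\begin{lemma}\label{embed} Let $a=q^j$ with $q\geq3$ and $j\geq1$,
and let $n=468j+38$. There is an embedding
$\nP^2\times\nP^{12}\subset\nP^n$, given by monomials of bidegree
$(1,a)$, with the following property. Every subvariety $V$ which is
cut out in $\nP^2\times\nP^{12}$ by forms of bidegree $(1,a)$ is cut
out scheme-theoretically in $\nP^n$ by forms of degree at most
$12jq$.
\end{lemma}
\begin{proof} Write $v_0,\dots,v_{12}$ for the coordinates of
$\nP^{12}$. We use the $39+468j$ monomials
$$z_{il}=x_iv_l^a,\qquad
z_{ill'\nu}=x_iv_l^{a-q^\nu}v_{l'}^{q^\nu}\quad(l'\neq l,\ 0\leq\nu<j),$$
and we put $z_{ill'j}=z_{il'}$. They have no common zero, and they
satisfy
\begin{equation}\label{chain}
z_{ill'\nu}^{\,q}=z_{il}^{\,q-1}\,z_{ill',\nu+1}\qquad(0\leq\nu<j).
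\end{equation}
These equations have no solution in $\nP^n$ at which all the $z_{il}$
vanish. So it suffices to work in each affine chart $z_{il}\neq0$.

Fix $i$ and $l$, and set $z_{il}=1$. The preimage of this chart is
the affine space $\nA^{14}$ given by $x_i=v_l=1$. On it we have
$$z_{i'l}=x_{i'}\quad(i'\neq i),\qquad
z_{ill'\nu}=v_{l'}^{q^\nu}\quad(l'\neq l,\ 0\leq\nu\leq j).$$
Call these the {\em basic} coordinates. They include the coordinates
of $\nA^{14}$, so our map is an embedding.

By its expansion in base $q$, every integer between $0$ and $a$ is a
sum of at most $j(q-1)$ of the numbers $1,q,\dots,q^j$. So on
$\nA^{14}$, every monomial of bidegree $(1,a)$ equals a monomial of
degree at most $1+12j(q-1)$ in the basic coordinates. The ideal of
$V$ in the chart is then generated by three sets of equations:
\begin{enumerate}
\item the equations \eqref{chain} for the given $i$ and $l$, which
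express the basic coordinates through the coordinates of $\nA^{14}$;
\item the equations expressing each remaining coordinate as a
monomial in the basic ones;
\item the equations of $V$ of bidegree $(1,a)$, rewritten in the
basic coordinates.
\end{enumerate}
All of them have degree at most $1+12j(q-1)$. We homogenize them and
multiply by $z_{il}$. This gives forms of degree at most $12jq$ which
vanish on all of $V$ and generate its ideal in the chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}] Take the variety $V$ of
Example \ref{lci} with $a=q^j$, and embed it in $\nP^n$ by Lemma
\ref{embed}. By (i) and (ii), it is a normal local complete
intersection fourfold cut out in degree $12jq$. It is nonsingular
outside $\Pi$, which is embedded as a plane. The restriction map
$H^0(\sO_{\nP^n}(k))\to H^0(\sO_V(k,ka))$ factors through
$H^0(\sO_X(k,ka))$. By (iii), it is not surjective for $k=a-1$. Hence
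$H^1(\nP^n,\sI_V(a-1))\neq0$, and $\reg\sI_V>a=q^j$.
\end{proof}

\end{document}
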